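\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the periodicity of large atoms\\ in the Thomas-Fermi mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H_Z^{\TF}=-\Delta-\Phi_Z^{\TF}$, where $\Phi_Z^{\TF}$ is the Thomas-Fermi potential of a neutral atom of nuclear charge $Z$. Bjerg and Solovej proved that these operators have a strong resolvent limit along $Z_n\to\infty$ exactly when $D_{\mathrm{cl}}Z_n^{1/3}$ has a limit modulo $1$, for an explicit constant $D_{\mathrm{cl}}$, and they determined the limit operators. We give a short proof of this theorem for their full class of potentials. It rests on one scale invariant estimate for the zero energy solution, valid on the whole half-line. Passing to the limit in this estimate at the scale $1/Z$ determines the phase of the solution. Passing to the limit in it at the scale $1$ determines the limit operator.
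\end{abstract}

\tableofcontents

\section{Introduction}
Elements in the same column of the periodic table behave alike although their atomic numbers are far apart, and one would like to see this repetition emerge from a quantum mechanical model. An early attempt is due to Fermi \cite{Fermi}. He let each electron move in the potential of Thomas-Fermi theory and asked how the states of a given angular momentum are filled. His answer differs from the empirical Madelung rule, but it has recently been confirmed for large atoms: the many-body angular momentum distribution is asymptotically the Thomas-Fermi one \cite{BFHS}.

Bjerg and Solovej \cite{BS} turned the repetition itself into a theorem. They showed that Fermi's one-body operators converge along certain sequences of atomic numbers, and that the limits form a circle of ``infinite atoms''. The purpose of this paper is to prove their theorem by a much shorter argument, with the same hypotheses and the same conclusions.

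\subsection{Thomas-Fermi theory for atoms}
We take $\hbar=e=2m=1$ and two spin states. The following facts are classical \cite{LS,Lieb}. For $Z>0$ the functional
\[
\frac35(3\pi^2)^{2/3}\int\rho^{5/3}\,dx-Z\int\frac{\rho(x)}{|x|}\,dx+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy
\]
has a unique minimizer $\rho_Z^{\TF}$ among non-negative $\rho\in L^1\cap L^{5/3}(\R^3)$. It is radial and has integral $Z$. The potential $\Phi_Z^{\TF}=Z|x|^{-1}-\rho_Z^{\TF}*|x|^{-1}$ is positive and smooth away from the origin, and
\begin{equation}\label{TF1}
\Phi_Z^{\TF}=(3\pi^2\rho_Z^{\TF})^{2/3},\qquad \Phi_Z^{\TF}(x)=Z^{4/3}\Phi_1^{\TF}(Z^{1/3}x).
\end{equation}
Regarding radial functions as functions of $r=|x|$, we also have
\begin{equation}\label{TF2}
\lim_{r\to0}r\,\Phi_1^{\TF}(r)=1,\qquad\lim_{r\to\infty}r^4\Phi_1^{\TF}(r)=81\pi^2.
\end{equation}
In particular $\Phi_Z^{\TF}\in L^2(\R^3)$. By Kato's theorem $H_Z^{\TF}=-\Delta-\Phi_Z^{\TF}$ is self-adjoint on $H^2(\R^3)$, with core $C_0^\infty(\R^3)$.

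\subsection{Main result on the mean-field operators}
Self-adjoint operators $A_n$ converge to $A$ in the \emph{strong resolvent sense} if $(A_n+i)^{-1}\to(A+i)^{-1}$ strongly. Put
\[
D_{\mathrm{cl}}=\frac1\pi\int_0^\infty\Phi_1^{\TF}(r)^{1/2}\,dr .
\]
The theorem of Bjerg and Solovej (Theorem \ref{MainTF} below) says that, for $Z_n\to\infty$, the operators $H_{Z_n}^{\TF}$ converge in this sense if and only if $D_{\mathrm{cl}}Z_n^{1/3}$ tends to some $\tau$ modulo $1$. The limit is then an explicit self-adjoint realization of $-\Delta-81\pi^2|x|^{-4}$, whose boundary condition at the origin records $\tau$.

Section \ref{sec2} states the result for the general potentials of \cite{BS} and compares the two proofs. Section \ref{sec3} contains the proof, which uses no result from \cite{BS}. That paper also contains a JWKB theorem in Langer's form and a counterexample to norm resolvent convergence. These are separate results, and we do not revisit them.

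\section{Main results for general potentials}\label{sec2}
We write $X\lesssim Y$ if $X\le KY$ with $K$ depending only on the potential $\Phi$ and the angular momentum $\ell$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$, and $\R_+=(0,\infty)$.

\begin{assumptions}\label{Ass}
The function $\Phi\in C^2(\R_+)$ is strictly positive, and there are $\alpha>-2>\beta$ and $C_0,C_\infty>0$ such that
\begin{itemize}
\item[1)] $r^{-\alpha}\Phi(r)\to C_0$ as $r\to0$, and $r^{-\beta}\Phi(r)\to C_\infty$ as $r\to\infty$;
\item[2)] $r|\Phi'(r)|+r^2|\Phi''(r)|\lesssim\min\{r^\alpha,r^\beta\}$ on $\R_+$.
\end{itemize}
\end{assumptions}
These are Assumptions 2.1 of \cite{BS}, and they are in force from now on. We set
\[
\Phi_\kappa(r)=\kappa^{-\beta}\Phi(\kappa r)\quad(\kappa>0),\qquad\Phi_0(r)=C_0r^\alpha,\qquad\Phi_\infty(r)=C_\infty r^\beta .
\]

Let $\mathcal Y_{\ell m}$ be the orthonormal spherical harmonics. The maps $\phi\mapsto r^{-1}\phi(r)\mathcal Y_{\ell m}$ identify $\bigoplus_{\ell,m}L^2(\R_+)$ with $L^2(\R^3)$. For a radial potential $V$, the expression $-\Delta-V$ acts in the summand $(\ell,m)$ as
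\[
L_V=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}-V .
\]
The dependence on $\ell$ will mostly be suppressed. A \emph{zero energy solution} for $V$ is a real function $f$ on $\R_+$ with $L_Vf=0$. We need two kinds.

For $V=\Phi_\kappa$ there is a unique zero energy solution $f_\kappa^{\reg}$, the \emph{regular} one, with
\begin{equation}\label{reg}
r^{-\ell-1}f_\kappa^{\reg}(r)\to1,\qquad r^{-\ell}(f_\kappa^{\reg})'(r)\to\ell+1\qquad(r\to0).
\end{equation}
It is constructed in Lemma \ref{Regular}.

For $V=Cr^\gamma$, where $(C,\gamma)$ is $(C_0,\alpha)$ or $(C_\infty,\beta)$, put
\[
\nu_\gamma=\frac{2\ell+1}{2+\gamma},\qquad s_\gamma(r)=\frac{2C^{1/2}}{|2+\gamma|}\,r^{1+\gamma/2}.
\]
The zero energy solutions for $V$ are the real multiples of the functions
\[
u_{\gamma,\theta}(r)=\Bigl(\frac{\pi r}{|2+\gamma|}\Bigr)^{1/2}\Bigl[\cos\theta\,J_{\nu_\gamma}(s_\gamma(r))+\sin\theta\,Y_{\nu_\gamma}(s_\gamma(r))\Bigr],\qquad\theta\in\R,
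\]
where $J$ and $Y$ are the Bessel functions \cite[9.1.53]{AS}. The large argument asymptotics of $J$ and $Y$ \cite[9.2.1--2]{AS} give
\begin{equation}\label{Hankel}
V^{1/4}u_{\gamma,\theta}=\cos\Bigl(s_\gamma-\frac\pi2\nu_\gamma-\frac\pi4-\theta\Bigr)+o(1)\qquad\text{as }s_\gamma(r)\to\infty .
\end{equation}
This limit means $r\to\infty$ for $\gamma=\alpha$, and $r\to0$ for $\gamma=\beta$. In particular $u_{\beta,\theta}$ is bounded near the origin.

Fix a smooth real function $\xi$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. For a zero energy solution $f$ the function
\begin{equation}\label{cut}
L_V(\xi f)=-\xi''f-2\xi'f'
\end{equation}
is supported in $[1,2]$. If $f$ is non-zero and lies in $L^2(0,1)$, let $T(V,f)$ be the closure in $L^2(\R_+)$ of $L_V$ on $C_0^\infty(\R_+)+\C\xi f$.

\begin{definition}\label{Def}
Put $H_{\kappa,\ell}=T(\Phi_\kappa,f_\kappa^{\reg})$ and $H_{\infty,\ell,\theta}=T(\Phi_\infty,u_{\beta,\theta})$. For a real sequence $\{\theta_\ell\}_{\ell\ge0}$ define, on $L^2(\R^3)$,
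\[
H_\kappa=\bigoplus_{\ell,m}H_{\kappa,\ell},\qquad H_{\infty,\{\theta_\ell\}}=\bigoplus_{\ell,m}H_{\infty,\ell,\theta_\ell}.
\]
\end{definition}
These are the operators of \cite[Definition 2.2]{BS}. (For $\ell\geq1$, $H_{\kappa,\ell}$ is defined there as the closure of $L_{\Phi_\kappa}$ on $C_0^\infty(\R_+)$. That operator is already self-adjoint, so adding $\xi f_\kappa^{\reg}$ changes nothing.) Their basic properties are standard, and we include the proof for completeness.

\begin{proposition}\label{Operators}\hfill
\begin{itemize}
\item[a)] All operators in Definition \ref{Def} are self-adjoint, and $H_{\infty,\ell,\theta}=H_{\infty,\ell,\theta'}$ if and only if $\theta=\theta'$ modulo $\pi$.
\item[b)] $H_{\infty,\{\theta_\ell\}}$ extends $-\Delta-\Phi_\infty$ on $C_0^\infty(\R^3\setminus\{0\})$, and $H_\kappa$ is the Friedrichs extension of $-\Delta-\Phi_\kappa$ on the same space.
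\end{itemize}
\end{proposition}
\begin{proof}
a) The operator $T(V,f)$ is a symmetric extension of the closure $T_{\min}$ of $L_V$ on $C_0^\infty(\R_+)$. Our potentials are bounded near infinity. By Weyl's alternative \cite[Section 9.2]{Teschl}, $T_{\min}$ therefore has deficiency indices $(1,1)$ if all zero energy solutions lie in $L^2(0,1)$, and is self-adjoint otherwise. Only the first case needs an argument. For a zero energy solution $g$ independent of $f$ we then have $\xi g\in D(T_{\min}^*)$ and
\[
\langle L_V(\xi f),\xi g\rangle-\langle\xi f,L_V(\xi g)\rangle=f'g-fg'\ne0 .
\]
Thus $\xi f\notin D(T_{\min})$, so $T(V,f)$ is a proper symmetric extension and hence self-adjoint. The same identity shows that $T(V,f)\ne T(V,g)$.

b) The first claim holds because the partial waves of a function in $C_0^\infty(\R^3\setminus\{0\})$ lie in $C_0^\infty(\R_+)$. For the second, Hardy's inequality and $\alpha>-2$ show that $\Phi_\kappa$ is infinitesimally form bounded with respect to $-\Delta$. Since $C_0^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$, the Friedrichs extension has domain
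\begin{equation}\label{Friedrichs}
\{\psi\in H^1(\R^3):(-\Delta-\Phi_\kappa)\psi\in L^2\text{ as a distribution on }\R^3\setminus\{0\}\}.
\end{equation}
The functions $r^{-1}\phi\,\mathcal Y_{\ell m}$ with $\phi\in C_0^\infty(\R_+)+\C\xi f_\kappa^{\reg}$ span a core for $H_\kappa$. By \eqref{reg} they are bounded with gradient $O(1/r)$, so they lie in \eqref{Friedrichs}. Hence the Friedrichs extension contains $H_\kappa$, and both are self-adjoint.
\end{proof}

We can now state the two theorems, which are Theorems 2.4 and 2.5 of \cite{BS}.

\begin{theorem}[Bjerg and Solovej]\label{Main}
Let $\kappa_n\to\infty$. The operators $H_{\kappa_n}$ have a strong resolvent limit if and only if, for some $\tau\in\R$,
\begin{equation}\label{Cond}
\frac1\pi\int_0^\infty\Phi_{\kappa_n}^{1/2}\,dr=\frac{\kappa_n^{-1-\beta/2}}{\pi}\int_0^\infty\Phi^{1/2}\,dr\longrightarrow\tau\pmod 1 .
\end{equation}
The limit is then $H_{\infty,\{\theta_\ell\}}$, where
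\begin{equation}\label{theta}
\frac{\theta_\ell}{\pi}=\tau-\frac{2\ell+1}{4+2\alpha}-\frac{2\ell+1}{4+2\beta}-\frac12\pmod1 .
\end{equation}
\end{theorem}

\begin{theorem}[Bjerg and Solovej]\label{MainTF}
Let $Z_n\to\infty$. The operators $H_{Z_n}^{\TF}$ have a strong resolvent limit if and only if $D_{\mathrm{cl}}Z_n^{1/3}\to\tau$ modulo $1$ for some $\tau\in\R$. The limit is then $H_{\infty,\{\theta_\ell\}}$ with $\Phi_\infty=81\pi^2r^{-4}$ and
\[
\frac{\theta_\ell}{\pi}=\tau+\frac\ell2+\frac14\pmod1 .
\]
Its part in angular momentum $\ell$ is the closure of $L_{\Phi_\infty}$ on
\[
C_0^\infty(\R_+)+\C\,\xi\bigl(\sin\theta_\ell\;j_\ell(9\pi/r)-\cos\theta_\ell\;y_\ell(9\pi/r)\bigr),
\]
where $j_\ell$ and $y_\ell$ are the spherical Bessel functions.
\end{theorem}

The picture behind \eqref{theta} is well known. The zero energy solution is a Bessel function at either end and a JWKB wave in between, and the three phases must agree. In the physics literature such a matching gives the Gribakin-Flambaum formula for the scattering length \cite{GF}. The description of a strongly singular attractive potential by a phase at the origin goes back to Case \cite{Case}; see \cite{Beane} for the way a short distance cut-off selects this phase.

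The only earlier proof of the theorems that we know of is the one in \cite{BS}. It performs the matching after a Langer transformation, on overlap intervals governed by a function that must diverge sufficiently slowly. To reach distances of order one, it replaces the potential by an auxiliary one with an exact power tail. A separate argument then follows the normalization constants back to the origin.

We keep from \cite{BS} the reduction to cut-off zero energy solutions and the derivation of necessity from sufficiency. Our main estimate is a form of the classical Liouville-Green error bound of Olver \cite{Olver}, on which \cite{BS} also relies, and we prove it directly. The simplification lies in replacing the matching by compactness. We normalize the solution in the middle of the oscillatory region, let $\kappa\to\infty$ at \emph{fixed} rescaled radius, and only then compare with \eqref{Hankel}. This removes the Langer transformation, the overlap intervals and the auxiliary potential. Moreover, a single bound $|f|\lesssim\sqrt r$ both fixes the phase at the inner end and prevents concentration of mass at the origin.

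\section{Proofs}\label{sec3}
The angular momentum $\ell$ is fixed until Subsection \ref{final}.

\subsection{Reduction to zero energy solutions}
The following is the usual graph criterion for strong resolvent convergence \cite[Section VIII.7]{RS}, applied as in \cite[Section 3.1]{BS}.

\begin{lemma}\label{Reduction}
Let $\kappa_n\to\infty$. Suppose that multiples $f_n$ of $f_{\kappa_n}^{\reg}$ converge to $u_{\beta,\theta}$ both in $L^2(0,2)$ and in $C^1([1,2])$. Then $H_{\kappa_n,\ell}\to H_{\infty,\ell,\theta}$ in the strong resolvent sense.
\end{lemma}
\begin{proof}
Call the operators $A_n$ and $A$. For $\psi\in C_0^\infty(\R_+)$ and $\mu\in\C$ put $\phi=\psi+\mu\xi u_{\beta,\theta}$ and $\phi_n=\psi+\mu\xi f_n\in D(A_n)$. Then $\phi_n\to\phi$. Also $A_n\phi_n\to A\phi$, by \eqref{cut} and because $\Phi_{\kappa_n}\to\Phi_\infty$ uniformly on the support of $\psi$. Therefore
\[
(A_n+i)^{-1}(A+i)\phi=\phi_n+(A_n+i)^{-1}\bigl[(A+i)\phi-(A_n+i)\phi_n\bigr]\longrightarrow\phi .
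\]
The vectors $(A+i)\phi$ are dense, since the $\phi$ form a core for $A$, and all the resolvents are contractions.
\end{proof}

\subsection{Setup: the two length scales}
Put $a=1+\alpha/2>0$ and $b=-1-\beta/2>0$, and define
\[
\eps=\eps(\kappa)=\kappa^{-1-b/a},\qquad k_\kappa(r)=r\,\Phi_\kappa(r)^{1/2},\qquad S_\kappa(r)=\int_0^r\Phi_\kappa(t)^{1/2}\,dt .
\]
In the Thomas-Fermi case $\eps=1/Z$. Assumptions \ref{Ass} give $\Phi\asymp\min\{r^\alpha,r^\beta\}$. Hence, uniformly in $\kappa$ and $r$,
\begin{equation}\label{size}
k_\kappa(r)\asymp\min\{(r/\eps)^a,\,r^{-b}\},\qquad r|\Phi_\kappa'|+r^2|\Phi_\kappa''|\lesssim\Phi_\kappa .
\end{equation}
The minimum is attained by its first entry for $r\le1/\kappa$ and by its second for $r\ge1/\kappa$.

As $\kappa\to\infty$ we have $\kappa\eps\to0$. So, locally uniformly on $\R_+$,
\begin{equation}\label{limV}
\eps^2\Phi_\kappa(\eps r)=(\kappa\eps)^{-\alpha}\Phi(\kappa\eps r)\longrightarrow\Phi_0(r),\qquad\Phi_\kappa(r)\longrightarrow\Phi_\infty(r).
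\end{equation}
In both cases the potentials are bounded on all of $\R_+$ by a constant times their limit. Dominated convergence thus gives, for each $r>0$,
\begin{equation}\label{limS}
S_\kappa(\eps r)\longrightarrow s_\alpha(r),\qquad S_\kappa(\infty)-S_\kappa(r)\longrightarrow s_\beta(r).
\end{equation}

\subsection{The regular solution near the origin}
\begin{lemma}\label{Regular}
For each $\kappa>0$ there is exactly one zero energy solution for $\Phi_\kappa$ satisfying \eqref{reg}. There is $c\in(0,1]$, independent of $\kappa$, such that
\[
\tfrac12r^{\ell+1}\le f_\kappa^{\reg}(r)\le\tfrac32r^{\ell+1}\qquad\text{for }0<r\le c\eps .
\]
\end{lemma}
\begin{proof}
By \eqref{size}, $\int_0^{c\eps}t\,\Phi_\kappa(t)\,dt\lesssim c^{2a}$. Choose $c$ so that this integral is at most $1/3$. By the contraction principle the equation
\[
g(r)=1-\frac1{2\ell+1}\int_0^r\bigl(1-(t/r)^{2\ell+1}\bigr)\,t\,\Phi_\kappa(t)\,g(t)\,dt
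\]
has a real continuous solution on $(0,c\eps]$ with $|g-1|\le1/2$. Differentiation gives
\[
r^{2\ell+2}g'(r)=-\int_0^rt^{2\ell+2}\Phi_\kappa(t)g(t)\,dt .
\]
So $r^{\ell+1}g$ solves $L_{\Phi_\kappa}f=0$, and $g\to1$ and $rg'\to0$ as $r\to0$. Its continuation to $\R_+$ is the required solution. Two solutions satisfying \eqref{reg} have Wronskian zero, and so coincide.
\end{proof}

\subsection{A global Liouville-Green estimate}
The next proposition holds at every radius. Its error term is small only where $k_\kappa$ is large, but it is bounded wherever $k_\kappa$ is bounded below, and this is what will give compactness.

\begin{proposition}\label{LG}
There is a constant $K$ with the following property. For every $\kappa\ge1$ there are a positive multiple $f_\kappa$ of $f_\kappa^{\reg}$ and a number $\delta_\kappa\in\R$ such that
\begin{align}
\bigl|\Phi_\kappa^{1/4}f_\kappa-\cos(S_\kappa-\delta_\kappa)\bigr|&\le e^{K/k_\kappa}-1&&\text{on }\R_+,\label{key}\\
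|f_\kappa(r)|&\le K\sqrt r&&\text{for }0<r\le2.\label{sqrt}
\end{align}
\end{proposition}
\begin{proof}
Let $p=\Phi_\kappa^{-1/4}$ and $w=pe^{iS_\kappa}$. Since $S_\kappa'=p^{-2}$, we have
\[
w''=(p''/p-\Phi_\kappa)\,w,\qquad\operatorname{Im}(\overline ww')=1,
\]
and $|p''/p|\lesssim r^{-2}$ by \eqref{size}. For a positive multiple $f$ of $f_\kappa^{\reg}$, consider the Wronskian $z=fw'-f'w$. Then
\[
f=\operatorname{Im}(\overline wz),\qquad z'=\Bigl(\frac{p''}{p}-\frac{\ell(\ell+1)}{r^2}\Bigr)fw .
\]
The first identity gives $|fw|\le p^2|z|$, and so the second gives
\[
|z'|\lesssim\frac{|z|}{r\,k_\kappa(r)} .
\]
In particular $z$ has no zeros, for otherwise $z$ and $f$ would vanish identically. Choose the multiple $f=f_\kappa$ so that $|z(1/\kappa)|=1$, and write $z(1/\kappa)=ie^{i\delta_\kappa}$. By \eqref{size}, $1/k_\kappa(t)$ is comparable to $(\eps/t)^a$ to the left of $1/\kappa$ and to $t^b$ to the right of it. Hence
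\[
\Bigl|\int_{1/\kappa}^r\frac{dt}{t\,k_\kappa(t)}\Bigr|\lesssim\frac1{k_\kappa(r)}\qquad\text{for all }r>0,
\]
and Gronwall's inequality yields $|z-ie^{i\delta_\kappa}|\le e^{K/k_\kappa}-1$. This proves \eqref{key}, because $\Phi_\kappa^{1/4}f_\kappa=\operatorname{Im}(e^{-iS_\kappa}z)$.

On $[c\eps,2]$ we have $k_\kappa\gtrsim1$, so \eqref{key} gives $|f_\kappa|\lesssim\Phi_\kappa^{-1/4}=(r/k_\kappa)^{1/2}\lesssim\sqrt r$. For $r\le c\eps$, Lemma \ref{Regular} then gives
\[
|f_\kappa(r)|\le3\,|f_\kappa(c\eps)|\,(r/c\eps)^{\ell+1}\lesssim\sqrt r .
\]
Enlarging $K$, we obtain \eqref{sqrt}.
\end{proof}

\subsection{Passing to the limit}
One compactness lemma serves at both length scales.

\begin{lemma}\label{Limit}
Let $V=Cr^\gamma$ be $\Phi_0$ or $\Phi_\infty$, and let positive continuous potentials $V_n$ converge to $V$ locally uniformly on $\R_+$. Let $h_n$ be zero energy solutions for $V_n$ such that
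\begin{equation}\label{hyp}
\bigl|V_n^{1/4}h_n-\cos\varphi_n\bigr|\le\exp\Bigl(\frac{K}{rV_n^{1/2}}\Bigr)-1\qquad\text{on }\R_+,
\end{equation}
where the $\varphi_n$ are real functions converging pointwise to $s_\gamma-\frac\pi2\nu_\gamma-\frac\pi4-\theta$. Then $h_n\to u_{\gamma,\theta}$ in $C^1$ on every compact interval in $\R_+$.
\end{lemma}
\begin{proof}
On each compact interval the $h_n$ are uniformly bounded by \eqref{hyp}. By the equation so are the $h_n''$, and hence also the $h_n'$. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence converging locally in $C^1$ to a zero energy solution $h$ for $V$. It suffices to show that $h=u_{\gamma,\theta}$.

Let $n\to\infty$ in \eqref{hyp} with $r$ fixed. The resulting right hand side tends to $0$ as $s_\gamma(r)\to\infty$, since $rV^{1/2}=\frac12|2+\gamma|s_\gamma$. Comparison with \eqref{Hankel} shows that
\[
V^{1/4}(h-u_{\gamma,\theta})\longrightarrow0\qquad\text{as }s_\gamma(r)\to\infty .
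\]
But $h-u_{\gamma,\theta}$ is a multiple of some $u_{\gamma,\theta'}$, and by \eqref{Hankel} $V^{1/4}u_{\gamma,\theta'}$ does not tend to $0$. So the multiple is zero.
\end{proof}

At the scale $\eps$ the lemma determines the phase in \eqref{key}.

\begin{lemma}\label{Phase}
As $\kappa\to\infty$, $\delta_\kappa\to\frac\pi2\nu_\alpha+\frac\pi4$ modulo $\pi$.
\end{lemma}
\begin{proof}
We may take $\delta_\kappa\in[0,2\pi]$. Suppose that $\delta_{\kappa_n}\to\delta$ along a sequence $\kappa_n\to\infty$. With $\eps_n=\eps(\kappa_n)$, put
\[
V_n(r)=\eps_n^2\Phi_{\kappa_n}(\eps_nr),\quad h_n(r)=\eps_n^{-1/2}f_{\kappa_n}(\eps_nr),\quad\varphi_n(r)=S_{\kappa_n}(\eps_nr)-\delta_{\kappa_n}.
\]
Then $h_n$ is a zero energy solution for $V_n$, and \eqref{hyp} is \eqref{key} at the point $\eps_nr$. By \eqref{limV} and \eqref{limS}, Lemma \ref{Limit} gives $h_n\to u_{\alpha,\theta}$ with $\theta=\delta-\frac\pi2\nu_\alpha-\frac\pi4$.

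The bound \eqref{sqrt} is also invariant under this rescaling, so $|u_{\alpha,\theta}(r)|\le K\sqrt r$ for all $r$. In other words, $\cos\theta\,J_{\nu_\alpha}+\sin\theta\,Y_{\nu_\alpha}$ is bounded. Since $\nu_\alpha>0$, the function $J_{\nu_\alpha}$ is bounded near $0$ and $Y_{\nu_\alpha}$ is not \cite[9.1.7--9]{AS}. Hence $\sin\theta=0$. Every accumulation point $\delta$ thus has the asserted value modulo $\pi$.
\end{proof}

\subsection{Proof of Theorems \ref{Main} and \ref{MainTF}}\label{final}
\begin{proof}[Proof of Theorem \ref{Main}]
Assume \eqref{Cond}, that is, $S_{\kappa_n}(\infty)\to\pi\tau$ modulo $\pi$. Fix $\ell$. By Lemma \ref{Phase} there are integers $N_n$ with
\[
S_{\kappa_n}(\infty)-\delta_{\kappa_n}+\pi N_n\longrightarrow\pi\tau-\frac\pi2\nu_\alpha-\frac\pi4 .
\]
Put $f_n=(-1)^{N_n}f_{\kappa_n}$ and $\varphi_n=\delta_{\kappa_n}-\pi N_n-S_{\kappa_n}$. By \eqref{key}, the bound \eqref{hyp} holds with $V_n=\Phi_{\kappa_n}$ and $h_n=f_n$. By \eqref{limS},
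\[
\varphi_n\longrightarrow s_\beta-\pi\tau+\frac\pi2\nu_\alpha+\frac\pi4=s_\beta-\frac\pi2\nu_\beta-\frac\pi4-\theta_\ell,
\]
where $\theta_\ell=\pi\tau-\frac\pi2(\nu_\alpha+\nu_\beta+1)$ is the angle in \eqref{theta}. Lemma \ref{Limit} shows that $f_n\to u_{\beta,\theta_\ell}$ locally in $C^1$. By \eqref{sqrt} and dominated convergence, the convergence also holds in $L^2(0,2)$. Lemma \ref{Reduction} now gives $H_{\kappa_n,\ell}\to H_{\infty,\ell,\theta_\ell}$ in the strong resolvent sense. As the resolvents are contractions, convergence in every summand implies $H_{\kappa_n}\to H_{\infty,\{\theta_\ell\}}$.

Conversely, suppose that $H_{\kappa_n}$ converges, and let $\tau$ be an accumulation point of $S_{\kappa_n}(\infty)/\pi$ in $\R/\mathbb Z$. The first part, applied to a subsequence, shows that the limit is the operator given by \eqref{theta}. By Proposition \ref{Operators} a) this operator determines $\tau$. So there is only one accumulation point, and \eqref{Cond} follows because $\R/\mathbb Z$ is compact.
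\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTF}]
Let $\Phi=\Phi_1^{\TF}$. By \eqref{TF2}, part 1) of Assumptions \ref{Ass} holds with $\alpha=-1$, $\beta=-4$ and $C_\infty=81\pi^2$. Neutrality, Newton's theorem and \eqref{TF1} give
\[
0\le-r^2\Phi'(r)=\int_{|y|>r}\rho_1^{\TF}\,dy\lesssim\min\{1,r^{-3}\},\qquad r^2\Phi''=\frac4{3\pi}r^2\Phi^{3/2}-2r\Phi' .
\]
Since $r^2\Phi^{1/2}$ is bounded, part 2) follows.

For $\kappa=Z^{1/3}$ we have $\Phi_\kappa=\Phi_Z^{\TF}$. The domain $H^2(\R^3)$ of the self-adjoint operator $H_Z^{\TF}$ is contained in \eqref{Friedrichs}, so $H_Z^{\TF}=H_\kappa$. We may therefore apply Theorem \ref{Main}. The left hand side of \eqref{Cond} is $D_{\mathrm{cl}}Z_n^{1/3}$, and \eqref{theta} becomes
\[
\frac{\theta_\ell}\pi=\tau-\frac\ell2-\frac34=\tau+\frac\ell2+\frac14\pmod 1 .
\]
Finally, $s_\beta=9\pi/r$ and $\nu_\beta=-\ell-\frac12$. The identities $J_{-\ell-1/2}=(-1)^{\ell+1}Y_{\ell+1/2}$ and $Y_{-\ell-1/2}=(-1)^\ell J_{\ell+1/2}$ \cite[9.1.2]{AS} show that $u_{\beta,\theta_\ell}$ is a non-zero multiple of $\sin\theta_\ell\,j_\ell(9\pi/r)-\cos\theta_\ell\,y_\ell(9\pi/r)$.
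\end{proof}

\end{document}
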